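\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Frobenius groups of automorphisms with abelian kernel]{Exponent of a finite group with a Frobenius group\\ of automorphisms whose kernel is abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Frobenius group $FH$ with abelian kernel $F$ and complement $H$ act on a finite group $G$ so that $C_G(F)=1$. We prove that if all prime divisors of $|G|$ are greater than $|F|$, then the exponent of $G$ is bounded in terms of $|F|$ and the exponent of $C_G(H)$.
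\end{abstract}
\maketitle

\section{Introduction}

Let $FH$ be a finite Frobenius group with kernel $F$ and complement $H$, acting by automorphisms on a finite group $G$ with $C_G(F)=1$. Much of the structure of $G$ can then be read off from $C_G(H)$. Khukhro, Makarenko, and Shumyatsky \cite{kms} showed that $|G|=|C_G(H)|^{|H|}$, and that $G$ is nilpotent whenever $C_G(H)$ is. For cyclic $F$ they also bounded the exponent of $G$ in terms of $|FH|$ and the exponent of $C_G(H)$ \cite[Theorem~3.4]{kms}. Whether such a bound exists for other kernels is Problem~18.67 in the Kourovka Notebook \cite{kour}.

The proof for cyclic $F$ rests on Kreknin's theorem \cite{kre}, which makes the associated Lie algebra soluble. This is no longer available for non-cyclic $F$, since a four-group acts fixed-point-freely on $\mathfrak{sl}_2$. Shumyatsky \cite{shu} obtained a bound in the smallest non-cyclic case, where $FH$ is the alternating group of order $12$ and the action is coprime. In this paper we treat an arbitrary abelian kernel.

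\begin{theorem}\label{t-main}
Suppose that a Frobenius group $FH$ with abelian kernel $F$ and complement $H$ acts on a finite group $G$ so that $C_G(F)=1$, and that every prime divisor of $|G|$ is greater than $|F|$. If $C_G(H)$ has exponent dividing $e$, then the exponent of $G$ is bounded in terms of $|F|$ and $e$.
\end{theorem}

The complement is arbitrary and may be insoluble. The kernel is automatically abelian if $|H|$ is even, or if $FH$ is doubly transitive. For $|FH|=12$ the condition on primes says exactly that the action is coprime, so Theorem~\ref{t-main} contains the result of \cite{shu}. It answers the problem in the affirmative for every abelian kernel outside a finite set of primes. It is not a full solution: we make no claim about non-abelian kernels, or about primes not exceeding $|F|$.

\begin{corollary}\label{c-prof}
Suppose that a Frobenius group $FH$ with abelian kernel $F$ acts continuously on a profinite group $G$ whose order involves only primes greater than $|F|$. If $C_G(F)=1$ and $C_G(H)$ is periodic, then $G$ has finite exponent.
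\end{corollary}

The proof of Theorem~\ref{t-main} reduces to showing that the Lie algebra $L$ of a certain finitely generated pro-$p$ group is nilpotent. Although $L$ is spanned by ad-nilpotent elements, nothing is known in advance about their commutators, so Zelmanov's nilpotency theorem \cite{zel} cannot be applied to $L$. We apply it instead to the tensor product of $L$ with a commutative nil algebra. This yields an identity in the multiplication algebra of a just infinite quotient of $L$. The identity forces an endomorphism of positive degree commuting with all multiplications, and specializing this endomorphism produces a finite-dimensional perfect section of $L$. Such a section is then excluded with the help of the classification of simple modular Lie algebras.

Two ideas come from recent work. Peng and Yang \cite{py} passed to a finite-dimensional perfect quotient of a tail of a graded Lie algebra in their proof that periodic profinite groups have finite exponent. Our Theorem~\ref{t-tail} is a statement of the same type as their Theorem~3.1 and may overlap with it; we give a direct proof that does not use their result. The device of varying a few entries of a commutator of maximal weight is adapted from Ren and Yue \cite[\S\,4]{ry}, who used it in groups of finite exponent.

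\section{Preliminaries}

\subsection*{\bf Lie algebras}
Operators are written on the right, so that $y\ad x=[y,x]$. The following theorem is due to Zelmanov \cite[Theorem~1.1]{zel}.

\begin{theorem}\label{t-z}
A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set in which every commutator in the generators, including the generators themselves, is ad-nilpotent.
\end{theorem}

We need two facts about a Lie algebra $L=\bigoplus_{a\in A}L(a)$ graded by a finite abelian group $A$. The first is a special case of a theorem of Bahturin and Zaicev \cite{bz}, and the second is Kreknin's theorem \cite{kre}.

\begin{theorem}\label{t-gr}
Suppose that $L(0)=0$.

{\rm (a)} The algebra $L$ satisfies a polynomial identity.

{\rm (b)} If $A$ is cyclic, then $L$ is soluble of derived length bounded in terms of $|A|$.
\end{theorem}

We also use two results of Jacobson \cite[II.2 and V.7]{jac}. First, a set of nilpotent operators on a finite-dimensional space that is closed under commutation generates a nilpotent associative algebra. Second, in an associative algebra of characteristic $p$ the difference $(X_1+\dots+X_r)^p-X_1^p-\dots-X_r^p$ is a linear combination of commutators of weight $p$ in the $X_i$.

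\begin{theorem}\label{t-class}
Let $S$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$. Then one of the following holds.

{\rm (a)} $S=[\mathfrak g,\mathfrak g]$, where $\mathfrak g$ is the Lie algebra of a simple algebraic group $\mathbf G$ of adjoint type, and $\operatorname{Aut}S$ is identified with the group of algebraic automorphisms of $\mathbf G$.

{\rm (b)} $S$ has a proper non-nilpotent subalgebra invariant under $\operatorname{Aut}S$.
\end{theorem}

This follows from the Block--Wilson--Strade--Premet classification \cite{str}, by which $S$ is classical, of Cartan type, or a Melikyan algebra. Classical algebras satisfy (a); see \cite{ste}. In the other cases the natural filtration of $S$ is invariant under automorphisms \cite[Vol.~I, \S\S\,4.2, 4.3]{str}, and its term $S_{(0)}$ is as required in (b). Indeed, $S_{(0)}/S_{(1)}$ contains a copy of $\mathfrak{sl}_2$ unless $S$ is a Zassenhaus algebra $W(1;n)$, in which case $S_{(0)}$ contains a non-abelian two-dimensional subalgebra.

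\subsection*{\bf Associated Lie algebras}
Let $G$ be a finitely generated pro-$p$ group and let $G=D_1\geq D_2\geq\cdots$ be its Zassenhaus filtration. Commutation in $G$ makes $\bigoplus_iD_i/D_{i+1}$ a graded Lie algebra over $\mathbb F_p$, and $L_p(G)$ denotes the subalgebra generated by $D_1/D_2$. The next two facts go back to Lazard \cite{laz}; see also \cite{ddms}.

\begin{theorem}\label{t-laz}
{\rm (a)} If $x\in D_i$ and $x^{p^k}=1$, then $(\ad xD_{i+1})^{p^k}=0$.

{\rm (b)} If $L_p(G)$ is nilpotent, then $G$ is $p$-adic analytic, and so has an open characteristic torsion-free subgroup.
\end{theorem}

\subsection*{\bf Frobenius actions}
For a coprime action on a finite group, a profinite group, or a vector space, the fixed points in an invariant quotient are the images of fixed points. We use this without further mention.

\begin{lemma}\label{l-frob}
Let $FH$ be a Frobenius group and $V$ an $FH$-module over a field of characteristic not dividing $|FH|$. If $C_V(F)=0$, then $V=\sum_{f\in F}C_V(H)^f$.
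\end{lemma}

\begin{proof}
For a subgroup $X$, let $\widehat X$ be the sum of its elements in the group algebra. The Frobenius partition gives $|F|\cd1=\widehat F-\widehat{FH}+\sum_{f\in F}\widehat{H^f}$. The first two terms on the right annihilate $V$, and $\widehat{H^f}$ maps $V$ into $C_V(H)^f$.
\end{proof}

\section{The multiplication algebra of a just infinite Lie algebra}

This section and the next are concerned with Lie algebras of the following kind.

\begin{hyp}\label{h}
The field $K$ is algebraically closed of characteristic $p$, and $A$ is a finite abelian group with $|A|<p$. The Lie algebra $L$ over $K$ is finitely generated, infinite-dimensional, and spanned by ad-nilpotent elements. It has compatible gradings
$$
L=\bigoplus_{i\geq1}L_i=\bigoplus_{a\in A}L(a),\qquad\text{with}\quad L(0)=0.
$$
\end{hyp}

An element of $L_i\cap L(a)$ is \emph{homogeneous} of \emph{degree} $i$ and \emph{type} $a$. An ideal is \emph{graded} if it is spanned by homogeneous elements. The ideals $L_{\geq n}=\bigoplus_{i\geq n}L_i$ are the \emph{tails} of $L$. Our aim is the following result.

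\begin{theorem}\label{t-tail}
Under Hypothesis~\ref{h}, some tail of $L$ has a nonzero finite-dimensional perfect homomorphic image.
\end{theorem}

If $L$ is generated in degrees at most $d$, then $L_{\geq n}$ is generated as an ideal by the finite-dimensional space $L_n+\dots+L_{n+d-1}$. So by Zorn's lemma $L$ has a graded ideal that is maximal among those of infinite codimension. It suffices to prove Theorem~\ref{t-tail} for the quotient by this ideal. We may also replace $A$ by the subgroup generated by the types of nonzero elements. Thus, until the end of \S\,\ref{s-tail}, we assume that
\begin{equation}\label{e-ji}
\text{every nonzero graded ideal of $L$ contains a tail,}
\end{equation}
and that the elements $a$ with $L(a)\ne0$ generate $A$.

\begin{lemma}\label{l-prime}
If $I$ is a nonzero graded ideal, then $[I,I]$ contains a tail and $C_L(I)=0$.
\end{lemma}

\begin{proof}
Suppose that $[I,I]=0$. Choose ad-nilpotent elements $x_1,\dots,x_r$ whose images form a basis of $L/I$. By the Poincar\'e--Birkhoff--Witt theorem, the associative algebra induced by $L/I$ on $I$ is spanned by the operators $(\ad x_1)^{n_1}\cdots(\ad x_r)^{n_r}$, so it is finite-dimensional. Since $I$ is finitely generated as an ideal, $I$ is finite-dimensional, which is impossible. Hence $[I,I]$ contains a tail by \eqref{e-ji}. If the graded ideal $C_L(I)$ were nonzero, then $I\cap C_L(I)$ would be a nonzero abelian graded ideal.
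\end{proof}

Let $R$ be the associative algebra with $1$ generated by the operators $\ad x$, $x\in L$. Let $R_k$ be the span of the products of at most $k$ of these operators.

\begin{proposition}\label{p-length}
We have $R=R_k$ for some $k$.
\end{proposition}

The proof imitates the argument that, in characteristic $0$, the radical of a differential ideal is again a differential ideal. We first need two lemmas.

\begin{lemma}\label{l-walk}
If a set $D$ generates $A$, then there are $\delta_1,\dots,\delta_s\in D$, where $s=|A|-1$, such that $\ad y_1\cdots\ad y_s=0$ for all $y_i\in L(\delta_i)$.
\end{lemma}

\begin{proof}
We construct a sequence whose partial sums $0,\ \delta_1,\ \delta_1+\delta_2,\dots$ run through $A$. The empty sequence does this for the trivial subgroup. Suppose that a sequence $\pi$ does it for a subgroup $A_1$, and that $\delta\in D$ has order $t$ modulo $A_1$. Then the sequence $\pi,\delta,\pi,\dots,\delta,\pi$, with $t$ copies of $\pi$, does it for $\langle A_1,\delta\rangle$.

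With such a sequence for $A$, each component $L(a)$ is mapped into $L(0)=0$ by some initial segment of the product $\ad y_1\cdots\ad y_s$.
\end{proof}

\begin{lemma}\label{l-gen}
There are a finite set $E$ of homogeneous elements and a number $n_0$ such that, for every proper subgroup $A_0<A$ and every $a\in A$,
$$
L(a)\cap L_{\geq n_0}\subseteq\sum_{u}\,[L(a-\tau(u)),\,u].
$$
Here $\tau(u)$ is the type of $u$, and the sum is over the elements $u\in E$ with $\tau(u)\notin A_0$.
\end{lemma}

\begin{proof}
Fix $A_0$ and put $M=\bigoplus_{a\notin A_0}L(a)\ne0$. The components $L(a)$ with $a\in A_0$ normalize $M$, so the subalgebra $I$ generated by $M$ is a graded ideal. By Lemma~\ref{l-prime}, finitely many homogeneous elements $u\in M$ span $I$ modulo $[I,I]$. By induction on the degree they generate $I$. Hence $[I,I]=\sum_u[I,u]$, and this subspace contains a tail. It remains to take components of type $a$ and to collect the elements $u$ for all $A_0$.
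\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-length}]
The algebra $B=\bigoplus_{k\geq0}R_k/R_{k-1}$, where $R_{-1}=0$, is commutative. For $x\in L$ let $\sigma(x)$ be the image of $\ad x$ in $R_1/R_0$. Commutation with $\ad u$ induces a derivation $\partial_u$ of $B$ such that $\partial_u\sigma(x)=\sigma([x,u])$. Call a subspace $V$ of $B$ \emph{nilpotent} if $V^n=0$ for some $n$. It suffices to show that $\sigma(L)$ is nilpotent, since then $R_n=R_{n-1}$ for all large $n$. Suppose that it is not. Then $\sigma(L(a_0))$ is not nilpotent for some $a_0\in A$.

With $E$ and $n_0$ as in Lemma~\ref{l-gen}, let $\mathcal V$ be the finite set consisting of the subspaces
$$
\sigma(L(a)),\qquad \sigma([L(a),u])\quad(a\in A,\ u\in E),\qquad V_0=\sigma(L_1+\dots+L_{n_0-1}).
$$
Every element $\sigma(x)$ is nilpotent, because $L$ is spanned by ad-nilpotent elements. Therefore the finite-dimensional subspace $V_0$ is nilpotent.

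Choose a subset $\mathcal U\subseteq\mathcal V$ that contains $\sigma(L(a_0))$ and is maximal subject to the product $U=\prod_{V\in\mathcal U}V$ not being nilpotent. Then $V_0\notin\mathcal U$. Let $\mathfrak a$ be the ideal generated by the members of $\mathcal V\setminus\mathcal U$. By maximality, $\mathfrak a^nU^n=0$ for some $n$, so no power of $U$ lies in $\mathfrak a$. Thus in $\bar B=B/\mathfrak a$
\begin{equation}\label{e-dich}
\begin{gathered}
\text{the members of $\mathcal V\setminus\mathcal U$ vanish, and every product}\\
\text{of members of $\mathcal U$, repetitions allowed, is nonzero.}
\end{gathered}
\end{equation}

Let $D$ be the set of all $\delta\in A$ such that $\mathcal U$ contains $\sigma(L(\delta))$, or contains $\sigma([L(\delta),u])$ for some $u\in E$. We claim that $D$ generates $A$. Otherwise $A_0=\langle D\rangle$ is a proper subgroup containing $a_0$, so $a_0-\tau(u)\notin D$ whenever $\tau(u)\notin A_0$. Lemma~\ref{l-gen} then shows that $\sigma(L(a_0))$ vanishes in $\bar B$, contrary to \eqref{e-dich}.

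By Lemma~\ref{l-walk} there are $\delta_1,\dots,\delta_s\in D$, with $s<p$, such that
\begin{equation}\label{e-rel}
\sigma(y_1)\cdots\sigma(y_s)=0\qquad\text{for all}\quad y_i\in L(\delta_i).
\end{equation}
Let $J$ be the set of indices $i$ for which $\sigma(L(\delta_i))\notin\mathcal U$. Adjoin indeterminates $t_u$, $u\in E$, and put $\partial=\sum_ut_u\partial_u$. Apply $\partial^{|J|}$ to \eqref{e-rel} and pass to the polynomial ring over $\bar B$. A term of the Leibniz expansion vanishes there unless every factor with index in $J$ has been differentiated. Since $|J|!\ne0$ in $K$, we obtain
$$
\prod_{i\in J}\Big(\sum_{u\in E}t_u\,\sigma([y_i,u])\Big)\prod_{i\notin J}\sigma(y_i)=0\qquad\text{over }\bar B.
$$
Order the set $E$. For $i\in J$, let $u_i$ be the first element of $E$ with $\sigma([L(\delta_i),u_i])\in\mathcal U$; it exists because $\delta_i\in D$. In the $i$th bracket all terms preceding that of $u_i$ vanish. Hence the coefficient of $\prod_{i\in J}t_{u_i}$ on the left is $\prod_{i\in J}\sigma([y_i,u_i])\prod_{i\notin J}\sigma(y_i)$. As the $y_i$ are arbitrary, a product of members of $\mathcal U$ vanishes in $\bar B$. This contradicts \eqref{e-dich}.
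\end{proof}

\section{Finite-dimensional quotients of tails}\label{s-tail}

In this section we prove Theorem~\ref{t-tail}, keeping the assumptions of the previous section. As in \cite{zel}, let $\Omega$ be the commutative algebra $K[\e_1,\e_2,\dots]/(\e_1^2,\e_2^2,\dots)$, and let $\Omega^+$ be the span of its non-constant monomials. We regard $R$ as acting on $L\otimes\Omega$ through the first factor.

\begin{lemma}\label{l-nil}
For every $m$, the $m$-generated subalgebras of $L\otimes\Omega^+$ are nilpotent of bounded class.
\end{lemma}

\begin{proof}
Let $P$ be a subalgebra of $L$, and let $x\in P\otimes\Omega^+$. Write $x$ as a sum of elements $v\otimes\omega$, where each $\omega$ is a non-constant monomial. Since $\omega^2=0$, Jacobson's formula shows that $(\ad x)^p=\ad x'$ for some $x'\in[P,P]\otimes\Omega^+$.

For $a\in A$, the subalgebra $P=\bigoplus_{b\in\langle a\rangle}L(b)$ is soluble by Theorem~\ref{t-gr}(b). Hence there is $d$ such that $(\ad x)^{p^d}=0$ for all $a\in A$ and all $x\in L(a)\otimes\Omega^+$.

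Now form the Cartesian power of $L\otimes\Omega^+$ indexed by all $m$-tuples $(x_1,\dots,x_m)$ of its elements. Let $\xi_{j,a}$ be the element whose coordinate at this tuple is the component of $x_j$ in $L(a)\otimes\Omega^+$. All coordinates of a given commutator in the $\xi_{j,a}$ have the same type, so every such commutator is ad-nilpotent. By Theorem~\ref{t-gr}(a), $L$ satisfies a multilinear identity, and this identity is inherited by the Cartesian power. By Theorem~\ref{t-z} the $\xi_{j,a}$ generate a nilpotent algebra. Every $m$-generated subalgebra of $L\otimes\Omega^+$ lies in a homomorphic image of it.
\end{proof}

Apply the lemma to $x$ and $v\e$, where $v\in L\otimes\Omega$ and $\e$ is a generator of $\Omega$ not occurring in $x$ or $v$. We find $q\geq2$ such that
\begin{equation}\label{e-engel}
(\ad x)^q=0\quad\text{on }L\otimes\Omega,\qquad\text{for all }x\in L\otimes\Omega^+.
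\end{equation}
Take $k\geq1$ with $R=R_k$, by Proposition~\ref{p-length}, and put $m=(q-1)k+1$.

The largest class of an $m$-generated subalgebra of $L_{\geq n}\otimes\Omega^+$ is a non-increasing function of $n$. Let $c$ be its eventual value, and fix a tail $T$ for which this value is attained. There are only finitely many commutators of weight $c$ in $m$ variables. So one of them, say $w=w(X_1,\dots,X_m)$, does not vanish identically on $L_{\geq n}\otimes\Omega^+$ for any $n$. Below, a \emph{tuple} means an $m$-tuple $\mathbf x=(x_1,\dots,x_m)$ of elements of $T\otimes\Omega^+$. By the choice of $c$,
\begin{equation}\label{e-cent}
[w(\mathbf x),x_j]=0\qquad\text{for every tuple $\mathbf x$ and every $j$.}
\end{equation}
The next lemma is a Lie counterpart of the argument in \cite[Lemma~4.1]{ry}.

\begin{lemma}\label{l-col}
If, for some $j$, the tuples $\mathbf x^{(1)},\dots,\mathbf x^{(q)}$ have the same $j$th entry, then $\ad w(\mathbf x^{(1)})\cdots\ad w(\mathbf x^{(q)})$ annihilates $T\otimes\Omega$.
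\end{lemma}

\begin{proof}
Let $x$ be the common entry, let $\mathbf x$ be one of the tuples, and let $v\in T\otimes\Omega$. Choose a generator $\e$ of $\Omega$ not occurring in $\mathbf x$ or $v$. If the $j$th entry is replaced by $x+v\e$, the value of $w$ becomes $w(\mathbf x)+w'\e$, where $w'\in T\otimes\Omega$ does not involve $\e$. The coefficient of $\e$ in \eqref{e-cent} for the new tuple gives $[v,w(\mathbf x)]=[w',x]$.

Thus $\ad w(\mathbf x)$ maps $T\otimes\Omega$ into $(T\otimes\Omega)\ad x$. It also commutes with $\ad x$ by \eqref{e-cent}, so it maps $(T\otimes\Omega)(\ad x)^i$ into $(T\otimes\Omega)(\ad x)^{i+1}$ for every $i$. The lemma now follows from \eqref{e-engel}.
\end{proof}

\begin{proposition}\label{p-id}
Let $\mathbf x$ be a tuple and let $W=\ad w(\mathbf x)$. For any $r_1,\dots,r_{q-1}\in R$, the operator $Wr_1Wr_2\cdots Wr_{q-1}W$ annihilates $T\otimes\Omega$.
\end{proposition}

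\begin{proof}
Let $b\in L$ and let $\mathbf y$ be any tuple. Since $\ad b$ is a derivation, $[w(\mathbf y),b]$ is the sum over $j$ of the coefficients of $t$ in the polynomials
$$
w(y_1,\dots,y_j+t[y_j,b],\dots,y_m).
$$
The field $K$ is infinite, so by interpolation $[w(\mathbf y),b]$ is a linear combination of values of $w$ on tuples that differ from $\mathbf y$ in at most one entry.

Since $R=R_k$, we may assume that each $r_i$ is a product of at most $k$ operators $\ad b$. There are then fewer than $m$ such operators in all. Move them to the left one at a time, starting with the leftmost, by the rule
$$
\ad w(\mathbf y)\ad b=\ad b\,\ad w(\mathbf y)+\ad[w(\mathbf y),b].
$$
In each resulting term, the operator being moved either passes all the values of $w$ to its left, or is absorbed and changes at most one entry of one tuple. We end with a linear combination of products $r\,\ad w(\mathbf x^{(1)})\cdots\ad w(\mathbf x^{(q)})$, where $r\in R$ and fewer than $m$ entries have been changed altogether. In each product some position $j$ is unchanged in all $q$ tuples, and Lemma~\ref{l-col} applies.
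\end{proof}

The algebra $R$ inherits both gradings from $L$, and the $R$-submodules of $L$ are its ideals. By a \emph{shift} we mean a nonzero homogeneous homomorphism of $R$-modules $\theta\colon I\to L$, where $I$ is a graded ideal, that changes degrees by a nonzero integer. The following is a graded form of the weak density theorem of Erickson, Martindale, and Osborn \cite{emo}.

\begin{lemma}\label{l-dense}
Suppose that there are no shifts. Let $y\ne0$ and $y_1,\dots,y_s$ be homogeneous elements, with each $y_i$ of degree different from that of $y$. Then there is a homogeneous $r\in R$ such that $yr\ne0$ and $y_1r=\dots=y_sr=0$.
\end{lemma}

\begin{proof}
For $s=0$ take $r=1$. Let $s\geq1$, and let $N$ be the graded right ideal of $R$ annihilating $y_1,\dots,y_{s-1}$. By induction, $yN\ne0$. If the assertion fails, then every element of $N$ annihilating $y_s$ also annihilates $y$. In that case $y_sr\mapsto yr$, for $r\in N$, is a well-defined shift on the graded ideal $y_sN$.
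\end{proof}

\begin{proposition}\label{p-shift}
There exists a shift.
\end{proposition}

\begin{proof}
Let $d_j$ be the degree of $w$ in $X_j$, and let $\widetilde w$ be the full linearization of $w$. It has $d_j$ arguments in place of $X_j$ and is symmetric in them; we say that these arguments belong to \emph{column} $j$. Suppose that $x_j=\sum_sz_{js}\otimes\omega_{js}$, where the $\omega_{js}$ are non-constant monomials. Since $\omega_{js}^2=0$, we have
\begin{equation}\label{e-lin}
w(\mathbf x)=\sum_S\widetilde w(S)\otimes\omega_S .
\end{equation}
Here $S$ runs over the \emph{admissible} sets, which consist of $d_j$ of the indexed elements $z_{js}$ from each column $j$, and $\omega_S$ is the product of the corresponding monomials. In particular, $\widetilde w$ does not vanish identically on any tail.

We can therefore choose successively systems $Z_1,\dots,Z_q$ of homogeneous arguments for $\widetilde w$ in $T$ with two properties. First, $v_i=\widetilde w(Z_i)\ne0$. Second, the degree of each element of $Z_{i+1}$ exceeds the sum of the degrees of all elements of $Z_1,\dots,Z_i$.

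Attach a different generator of $\Omega$ to each indexed element of $Z_1,\dots,Z_q$, and let $x_j$ be the sum of the resulting tensors from column $j$. Apply Proposition~\ref{p-id} to this tuple, and take the coefficient of the product of all the generators used. By \eqref{e-lin},
\begin{equation}\label{e-sum}
\sum_{(S_1,\dots,S_q)}y\,\ad\widetilde w(S_1)\,r_1\,\ad\widetilde w(S_2)\,r_2\cdots r_{q-1}\ad\widetilde w(S_q)=0
\end{equation}
for all $y\in T$ and $r_i\in R$. The sum is over the ordered partitions of $Z_1\sqcup\dots\sqcup Z_q$ into admissible sets.

Assume that there are no shifts. We choose $y$ and the $r_i$ so that exactly one term of \eqref{e-sum} is nonzero. By Lemma~\ref{l-prime} there is a homogeneous $y=y_1\in T$ with $[y_1,v_1]\ne0$. Suppose that $i<q$ and that we have a homogeneous $y_i$ with $[y_i,v_i]\ne0$.

An admissible subset $S\ne Z_i$ of $Z_i\sqcup\dots\sqcup Z_q$ contains an element of some $Z_l$ with $l>i$. Hence $[y_i,\widetilde w(S)]$ has greater degree than $[y_i,v_i]$. By Lemma~\ref{l-dense}, some homogeneous $r\in R$ annihilates all these elements $[y_i,\widetilde w(S)]$, but not $[y_i,v_i]$. By Lemma~\ref{l-prime}, the nonzero graded ideal $[y_i,v_i]rR$ is not centralized by $v_{i+1}$. So there is a homogeneous $r'\in R$ such that $y_{i+1}=[y_i,v_i]rr'$ satisfies $[y_{i+1},v_{i+1}]\ne0$. Put $r_i=rr'$.

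With these choices, a term of \eqref{e-sum} is annihilated by $r_i$ at the first index $i$ for which $S_i\ne Z_i$. The sum therefore equals $[y_q,v_q]\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tail}]
Let $\theta$ be a shift. If its kernel were nonzero, then by \eqref{e-ji} its image would be a nonzero finite-dimensional graded ideal, which \eqref{e-ji} does not allow. So $\theta$ is injective. Replacing it by its inverse if necessary, we may assume that it raises degrees.

Let $I$ be a tail contained in the domain of $\theta$. Then $\theta(I)\subseteq I$, and $\theta(I)$ has finite codimension by \eqref{e-ji}. Since $I$ is positively graded, it is a finitely generated torsion-free $K[\theta]$-module, and hence is free of finite positive rank. Multiplication in $I$ is $K[\theta]$-bilinear. Therefore $I/(\theta-1)(I)$ is a nonzero finite-dimensional Lie algebra. It is perfect, because $\theta^n(I)\subseteq[I,I]$ for large $n$ by Lemma~\ref{l-prime}.
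\end{proof}

\section{Bounding the exponent}

We now show that the quotient given by Theorem~\ref{t-tail} cannot occur for the Lie algebras of our groups.

\begin{proposition}\label{p-fin}
Let a Frobenius group $FH$ act on a finite-dimensional Lie algebra $Q$ over an algebraically closed field of characteristic $p>3$, where $p$ does not divide $|FH|$. If $C_Q(F)=0$ and every element of $C_Q(H)$ is ad-nilpotent in $Q$, then $Q$ is nilpotent.
\end{proposition}

\begin{proof}
The hypotheses are inherited by $FH$-invariant subalgebras and quotients. Let $Q$ be a counterexample of least dimension. By Lemma~\ref{l-frob}, every $FH$-invariant subspace of $Q$ is spanned by ad-nilpotent elements.

Suppose first that $Q$ is soluble. As $Q$ is not nilpotent, it acts nontrivially on some composition factor $V$ of the adjoint module. Consider the last term of the derived series that acts nontrivially on $V$. It induces on $V$ a space spanned by commuting nilpotent operators. Their common kernel is a nonzero submodule and so equals $V$, a contradiction.

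Thus a maximal chain of $FH$-invariant ideals of $Q$ has a non-abelian factor. This factor is perfect, so by minimality it is the whole of $Q$. Hence $Q$ is the direct sum of the $FH$-conjugates of a minimal ideal, and these ideals are simple. If they satisfy Theorem~\ref{t-class}(b), then their invariant subalgebras sum to a proper non-nilpotent $FH$-invariant subalgebra of $Q$, contrary to minimality. So they satisfy Theorem~\ref{t-class}(a).

By Lemma~\ref{l-frob}, $C_Q(H)\ne0$. Choose a simple summand $S=[\mathfrak g,\mathfrak g]$ onto which $C_Q(H)$ has nonzero projection, and let $H_1$ be the stabilizer of $S$ in $H$. Then $C_S(H_1)\ne0$. Summing over a transversal of $H_1$ in $H$ shows that each element of $C_S(H_1)$ is the projection of an element of $C_Q(H)$. So all elements of $C_S(H_1)$ are ad-nilpotent in $S$.

The group $H_1$ acts on the algebraic group $\mathbf G$ and has order prime to $p$. Hence the identity component $\mathbf C$ of its fixed-point group is reductive, with Lie algebra $C_{\mathfrak g}(H_1)$ \cite[A.8.10, A.8.12]{cgp}. If $\mathbf C$ is a torus, then the elements of $C_S(H_1)$ are both ad-semisimple and ad-nilpotent in $S$, whence $C_S(H_1)=0$. Otherwise $C_{\mathfrak g}(H_1)$ contains a copy of $\mathfrak{sl}_2$. This copy is perfect and so lies in $S$, and it contains an element that is not ad-nilpotent. Both cases give a contradiction.
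\end{proof}

\begin{proposition}\label{p-prop}
Let a Frobenius group $FH$ with abelian kernel $F$ act continuously on a finitely generated pro-$p$ group $G$, where $p>|F|$. If $C_G(F)=1$ and $C_G(H)$ has finite exponent, then $G$ is finite.
\end{proposition}

\begin{proof}
Since $|H|<|F|$ and $|F|\geq3$, the action is coprime and $p>3$. Let $K$ be the algebraic closure of $\mathbb F_p$, and put $L=L_p(G)\otimes K$. The eigenspaces of $F$ form a grading of $L$ by the character group $A$ of $F$, with $L(0)=C_L(F)=0$.

Let $X$ be the set of $H$-fixed elements lying in the components $L_p(G)\cap(D_i/D_{i+1})$. This set is closed under commutation and spans $C_L(H)$. Its members are images of elements of $C_G(H)$, so they are ad-nilpotent by Theorem~\ref{t-laz}(a). By Lemma~\ref{l-frob}, $L$ is spanned by ad-nilpotent elements.

Suppose that $L$ is infinite-dimensional. Then Hypothesis~\ref{h} holds, so by Theorem~\ref{t-tail} some tail $I$ has an ideal $J$ such that $I/J$ is nonzero, finite-dimensional, and perfect. The tail $I$ is $FH$-invariant. Let $Q$ be its quotient by the intersection of the $FH$-conjugates of $J$. Then $Q$ is finite-dimensional and not nilpotent, and $C_Q(F)=0$. The subalgebra $C_Q(H)$ is spanned by the image of $X\cap I$, so by Jacobson's theorem all its elements are ad-nilpotent in $Q$. This contradicts Proposition~\ref{p-fin}.

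Hence the positively graded algebra $L$ is finite-dimensional, and so nilpotent. By Theorem~\ref{t-laz}(b), $G$ has an open characteristic torsion-free subgroup $U$. Since $C_G(H)$ is periodic, $C_U(H)=1$. Thus neither $F$ nor $H$ has nontrivial fixed points on the Frattini quotient of $U$. This quotient is trivial by Lemma~\ref{l-frob}. Therefore $U=1$ and $G$ is finite.
\end{proof}

It remains to deduce the uniform bound.

\begin{proof}[Proof of Theorem~\ref{t-main}]
There are only finitely many Frobenius groups whose kernel has a given order, so we may fix $FH$. The action is coprime, and hence for each prime $p$ the group $G$ has an $FH$-invariant Sylow $p$-subgroup $P$. If $P\ne1$, then Lemma~\ref{l-frob} applied to the Frattini quotient shows that $C_P(H)\ne1$, so $p$ divides $e$. It therefore suffices to bound the exponent when $G$ is a $p$-group, for a fixed prime $p>|F|$.

If there is no bound, we can find finite $p$-groups $P_1,P_2,\dots$ satisfying the hypotheses, with elements $g_i\in P_i$ of unbounded orders. Let $\Gamma$ be the closed subgroup of $\prod_iP_i$ generated by the $FH$-orbit of $g=(g_i)$. Then $\Gamma$ is a finitely generated $FH$-invariant pro-$p$ group, $C_\Gamma(F)=1$, and $C_\Gamma(H)$ has exponent dividing $e$. By Proposition~\ref{p-prop}, $\Gamma$ is finite. But $g$ has infinite order, a contradiction.
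\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-prof}]
The periodic profinite group $C_G(H)$ has finite exponent by \cite[Theorem~1.1]{py}. Theorem~\ref{t-main} now gives a common bound for the exponents of the quotients of $G$ by $FH$-invariant open normal subgroups.
\end{proof}

\begin{remark}
For coprime actions and $p>3$, the two restrictions in Theorem~\ref{t-main} are needed only for Theorem~\ref{t-tail}. The inequality $p>|F|$ is used to cancel $|J|!$ in the proof of Proposition~\ref{p-length}. Commutativity of $F$ provides the grading used in \S\S\,3 and~\ref{s-tail}. For any kernel, the Lie algebra in Proposition~\ref{p-prop} satisfies a polynomial identity by \cite{bz}. So a version of Theorem~\ref{t-tail} with a polynomial identity in place of the $A$-grading would give the exponent bound for all Frobenius groups acting coprimely on groups of order prime to $6$. The methods of \cite[\S\,3]{py} may supply such a version, but we have not verified this.
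\end{remark}

\begin{thebibliography}{99}

\bibitem{bz} Yu.~A. Bahturin and M.~V. Zaicev, Identities of graded algebras, \emph{J. Algebra} \textbf{205} (1998), 1--12.

\bibitem{cgp} B. Conrad, O. Gabber, and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem{ddms} J.~D. Dixon, M.~P.~F. du Sautoy, A. Mann, and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{emo} T.~S. Erickson, W.~S. Martindale III, and J.~M. Osborn, Prime nonassociative algebras, \emph{Pacific J. Math.} \textbf{60} (1975), 49--63.

\bibitem{jac} N. Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem{kms} E.~I. Khukhro, N.~Yu. Makarenko, and P. Shumyatsky, Frobenius groups of automorphisms and their fixed points, \emph{Forum Math.} \textbf{26} (2014), 73--112.

\bibitem{kour} E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

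\bibitem{kre} V.~A. Kreknin, The solubility of Lie algebras with regular automorphisms of finite period, \emph{Dokl. Akad. Nauk SSSR} \textbf{150} (1963), 467--469.

\bibitem{laz} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{26} (1965), 389--603.

\bibitem{py} D. Peng and J. Yang, Finite exponent for periodic profinite groups, arXiv:2612.17142.

\bibitem{ry} M. Ren and M. Yue, No group variety is inherently nonfinitely based, arXiv:2612.43719.

\bibitem{shu} P. Shumyatsky, On the exponent of a finite group with an automorphism group of order twelve, \emph{J. Algebra} \textbf{331} (2011), 482--489.

\bibitem{ste} R. Steinberg, Automorphisms of classical Lie algebras, \emph{Pacific J. Math.} \textbf{11} (1961), 1119--1129.

\bibitem{str} H. Strade, \emph{Simple Lie algebras over fields of positive characteristic}, Vols. I--III, de Gruyter, Berlin, 2004, 2009, 2013.

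\bibitem{zel} E. Zelmanov, Lie algebras and torsion groups with identity, \emph{J. Comb. Algebra} \textbf{1} (2017), 289--340.

\end{thebibliography}
\end{document}
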